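\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ks}{\mathcal{K}_{sym}}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Brunn--Minkowski inequalities for affine surface area]{Brunn--Minkowski inequalities for affine surface area in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega^*(K)$ be the largest affine surface area of a convex subset of a convex body $K\subset\R^3$. We prove that $(\Omega^*)^{2/3}$ is superadditive under Minkowski addition, and we obtain the accompanying Minkowski and Bonnesen inequalities. It follows that the first variation of affine surface area, when it is non-negative, determines the body up to translation. In particular, an ovaloid with affine mean curvature $H\geq0$ and Gauss curvature $\kappa$ is determined by $H/\kappa$ as a function of the normal. For centrally symmetric bodies we prove the stronger $L_p$ Brunn--Minkowski inequality for every $p\geq1/2$, and we deduce existence and uniqueness in the corresponding even $L_p$ Minkowski problem.
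\end{abstract}

\maketitle

\section{Introduction}

Affine surface area is the rate at which a convex body loses volume under the affine normal flow. Much of the work on this flow \cite{An}, and on its centro-affine extensions \cite{St,Iv,IS}, aims at sharp inequalities for affine surface areas and their first variations, and at the uniqueness of extremal bodies. In \cite{Iv}, for instance, Ivaki bounds the first variation of the $p$-affine length along Stancu's flow by means of Minkowski's mixed volume inequality, and concludes that centrally symmetric curves become elliptical. Arguments of this kind borrow their concavity from the Brunn--Minkowski theory of volume. We show here that in $\R^3$ affine surface area has a Brunn--Minkowski theory of its own.

Let $\K$ be the set of compact convex subsets of $\R^3$ with interior points, and let $\Ks$ consist of those symmetric about the origin. We write $s_K$ for the support function of $K$, $w_K(e)=s_K(e)+s_K(-e)$ for its width, and $V(K)$ for its volume. An \emph{ovaloid} is a body whose boundary is smooth and has positive Gauss curvature $\kappa$. For a function $s$ on $\Sp$, put $\rr[s]=\nabla^2s+sI$. The affine surface area of $K\in\K$ is
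\begin{equation}\label{e:def}
\Omega(K)=\int_{\partial K}\kappa^{1/4}\,dA=\int_{\Sp}(\det\rr[s_K])^{3/4}\,dz,
\end{equation}
where second derivatives are taken pointwise almost everywhere. Since $\Omega$ vanishes on polytopes, it is not monotone. Its monotone envelope is the \emph{maximal affine surface area}
$$\Omega^*(K)=\max\{\Omega(M):\ M\in\K,\ M\subseteq K\}.$$
A body realizing this maximum is called a \emph{maximizer} of $K$. We say that $K$ is \emph{maximal} if $\Omega^*(K)=\Omega(K)$.

In the plane, B\'ar\'any proved that the maximizer is unique and is the limit shape of the convex lattice polygons in $K$ \cite{Ba1}. He also showed that $\Omega^*$ governs the probability that many random points are in convex position \cite{Ba2}; see also \cite{BP}. Sheng, Trudinger and Wang \cite{STW} studied the regularity of maximizers in $\R^3$. Schneider \cite{Sch2} showed that bodies of elliptic type are maximal, and Giladi, Huang, Sch\"utt and Werner \cite{GHSW} compared $\Omega^*$ with a power of the volume.

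Several concavity properties of affine surface area are known. It is concave on graphs over a fixed domain \cite{TW1}. Its second variation is negative at locally strongly convex affine maximal surfaces \cite{Cal}. Moreover, $\Omega^{4/3}$ is superadditive under Blaschke addition \cite{Lu}. For Minkowski addition the planar case is immediate, since the radius of curvature is additive. In $\R^3$ the Brunn--Minkowski inequality for $\Omega$ is false; see Remark \ref{rem:false}. Our first theorem says that it holds for the monotone envelope.

\begin{theorem}\label{thm:BM}
For all $K,L\in\K$,
$$\Omega^*(K+L)^{2/3}\geq\Omega^*(K)^{2/3}+\Omega^*(L)^{2/3}.$$
If equality holds, then the maximizers of $K$ and $L$ are homothetic. In particular, for maximal bodies equality holds if and only if $K$ and $L$ are homothetic.
\end{theorem}

At an ovaloid with affine mean curvature $H$, the first variation of $\Omega$ is $\frac32\int_{\Sp}\delta s\,\frac{H}{\kappa}\,dz$. Thus $(H/\kappa)\,dz$ plays the role that the surface area measure plays for volume. To include non-smooth bodies, we call a finite non-negative Borel measure $\mu$ on $\Sp$ an \emph{affine area measure} of $M\in\K$ if
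\begin{equation}\label{e:measure}
\Omega(K)\leq\Omega(M)+\frac32\int_{\Sp}(s_K-s_M)\,d\mu+o\big(\|s_K-s_M\|_\infty\big)\quad\text{as }K\to M.
\end{equation}
We neither claim nor use that a non-smooth body has at most one such measure. Condition (\ref{e:measure}) is local and of first order, but it has global consequences.

\begin{theorem}\label{thm:Mink}
A body $M\in\K$ has an affine area measure if and only if it is maximal. An ovaloid has one if and only if $H\geq0$, and the measure is then $(H/\kappa)\,dz$. Let $\mu$ be an affine area measure of $M$, let $L\in\K$ and $e\in\Sp$, and put $a=w_L(e)/w_M(e)$. Then
\begin{equation}\label{e:Bonnesen}
\int_{\Sp}s_L\,d\mu\geq\frac a3\,\Omega(M)+\frac{2}{3\sqrt a}\,\Omega(L).
\end{equation}
Consequently,
\begin{equation}\label{e:Mink}
\int_{\Sp}s_L\,d\mu\geq\Omega(M)^{1/3}\,\Omega(L)^{2/3},
\end{equation}
with equality if and only if $L$ is homothetic to $M$.
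\end{theorem}

For example, taking $L$ to be a ball gives $\int_{\partial M}H\,dA\geq(16\pi^2\Omega(M))^{1/3}$ for every ovaloid with $H\geq0$. If both affine principal curvatures of $M$ are non-negative, then $\kappa^{1/4}$ is a support function, and (\ref{e:Mink}) follows from Minkowski's quadratic inequality and H\"older's inequality. That argument does not reach general maximizers, for which $H$ vanishes away from the boundary of the container.

\begin{theorem}\label{thm:problem}
Two bodies with a common affine area measure are translates. A finite Borel measure $\mu$ is an affine area measure of some body if and only if $\int z\,d\mu=0$ and $\mu$ is not concentrated on a great circle. If, in addition, $\mu$ has a smooth positive density, then the body is an ovaloid.
\end{theorem}

For a positive continuous function $\varphi$ on $\Sp$, let
$$[\varphi]=\{x\in\R^3:\ \langle x,z\rangle\leq\varphi(z)\text{ for all }z\in\Sp\}.$$
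B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured that, for symmetric bodies, the Brunn--Minkowski inequality for volume extends to $L_p$ combinations with $0\leq p<1$. They proved this in the plane, and a proof in all dimensions is presented in the preprint \cite{OAI}, which we do not use. Affine surface area also gains concavity from symmetry.

\begin{theorem}\label{thm:Lp}
Let $p\geq1/2$.
\begin{enumerate}
\item If $M,L\in\Ks$ and $\mu$ is an affine area measure of $M$, then
\begin{equation}\label{e:LpM}
\int_{\Sp}s_L^p\,s_M^{1-p}\,d\mu\geq\Omega(M)^{1-2p/3}\,\Omega(L)^{2p/3},
\end{equation}
with equality if and only if $L$ is a dilate of $M$.
\item If $K,L\in\Ks$ and $0<\lambda<1$, then
$$\Omega^*\Big(\big[((1-\lambda)s_K^p+\lambda s_L^p)^{1/p}\big]\Big)^{2p/3}\geq(1-\lambda)\Omega^*(K)^{2p/3}+\lambda\,\Omega^*(L)^{2p/3}.$$
For maximal bodies, equality holds if and only if $K$ and $L$ are dilates.
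\item Let $p\neq3/2$, and let $\nu$ be an even finite Borel measure that is not concentrated on a great circle. Then there is exactly one $M\in\Ks$ for which $s_M^{p-1}\nu$ is an affine area measure of $M$.
\end{enumerate}
\end{theorem}

Coordinate boxes of equal volume show that the $L_p$ Brunn--Minkowski inequality for $\Omega^*$ fails when $p<0$. We do not decide the range $0\leq p<1/2$, nor whether Theorem \ref{thm:BM} has an analogue in higher dimensions.

The proofs rest on adding two bodies slice by slice. This operation is a fibre combination in the sense of McMullen \cite{Mc}, and it recalls the Kneser--S\"uss proof of the classical inequality \cite[Section 7.1]{Sch}. Slices are usually matched by volume, but here we match them by an affine change of height, which keeps the sum convex. The main observation is that affine surface area is a concave functional of the support functions of the slices.

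Section 2 contains this observation and the proof of Theorem \ref{thm:BM}. In Section 3 we differentiate the resulting inequality and solve the Minkowski problem for measures. Section 4 treats ovaloids and completes the proofs of Theorems \ref{thm:Mink} and \ref{thm:problem}. In Section 5 we derive Theorem \ref{thm:Lp} from (\ref{e:Bonnesen}), adapting an argument that Gage \cite{Ga} devised for symmetric plane curves and that was developed in \cite{BLYZ}.

\section{Slice sums and the Brunn--Minkowski inequality}

We use the following standard facts; see \cite{Hug}, \cite{Lu} and \cite[Section 10.5]{Sch}. The two integrals in (\ref{e:def}) agree for every $K\in\K$. The functional $\Omega$ is translation invariant and upper semicontinuous in the Hausdorff metric, and
\begin{equation}\label{e:facts}
\Omega(TK)=|\det T|^{1/2}\,\Omega(K)\quad(T\in GL(3)),\qquad\Omega(K)^2\leq12\pi V(K).
\end{equation}
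By Blaschke's selection theorem, a bounded sequence of bodies with $\Omega\geq c>0$ therefore subconverges to a body in $\K$ with $\Omega\geq c$. In particular, maximizers exist.

Every $K\in\K$ is a limit of ovaloids $K_j$ with $\Omega(K_j)\to\Omega(K)$. To see this, average $s_K$ over $SO(3)$ against a standard smooth approximate identity and add constants decreasing to zero. By Lebesgue's differentiation theorem for measures, $\rr[s_{K_j}]\to\rr[s_K]$ almost everywhere. Fatou's lemma and upper semicontinuity then give the claim.

Fix $e\in\Sp$. The \emph{relative height} of a point $x\in K$ is
$$\tau_K(x)=\frac{\langle x,e\rangle+s_K(-e)}{w_K(e)}\in[0,1].$$
We define the \emph{slice sum} of $K,L\in\K$ by
$$K\oplus_eL=\{x+y:\ x\in K,\ y\in L,\ \tau_K(x)=\tau_L(y)\}.$$
This set is a linear image of a compact convex subset of $K\times L$. Its width in direction $e$ is $w_K(e)+w_L(e)$, and its slice at relative height $\tau$ is the Minkowski sum of the slices of $K$ and $L$ at relative height $\tau$. Hence it belongs to $\K$, and $K\oplus_eL\subseteq K+L$.

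\begin{lemma}\label{lem:slice}
For all $K,L\in\K$ and $e\in\Sp$,
\begin{equation}\label{e:slice}
\frac{\Omega(K\oplus_eL)}{\sqrt{w_K(e)+w_L(e)}}\geq\frac{\Omega(K)}{\sqrt{w_K(e)}}+\frac{\Omega(L)}{\sqrt{w_L(e)}}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $K$ and $L$ are ovaloids. Let $u(\theta)$ be a unit speed parametrization of the unit circle in $e^\perp$, and put
$$h(\tau,\theta)=h_K(\tau,\theta)=\max\{\langle x,u(\theta)\rangle:\ x\in K,\ \tau_K(x)=\tau\}.$$
This function is smooth for $0<\tau<1$. Set
$$\alpha=\alpha_K=-h_{\tau\tau},\qquad\beta=\beta_K=h_{\theta\theta}+h,\qquad w=w_K(e).$$
Here $\beta>0$ is the radius of curvature of the slice. The boundary of $K$, with its lowest and highest points removed, is parametrized by
$$X(\tau,\theta)=hu+h_\theta u'+(w\tau-s_K(-e))\,e.$$
We have $X_\theta=\beta u'$ and $X_\tau=h_\tau u+h_{\theta\tau}u'+we$. Thus $N=\beta(wu-h_\tau e)$ is an outer normal and equals $\pm X_\theta\times X_\tau$. Furthermore,
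$$-\langle X_{\theta\theta},N\rangle=w\beta^2,\qquad\langle X_{\theta\tau},N\rangle=0,\qquad-\langle X_{\tau\tau},N\rangle=w\alpha\beta.$$
It follows that $\kappa=w^2\alpha\beta^3|N|^{-4}$, so $\alpha>0$, and that $dA=|N|\,d\tau\,d\theta$. Therefore
\begin{equation}\label{e:formula}
\frac{\Omega(K)}{\sqrt{w_K(e)}}=\int_0^{2\pi}\!\!\int_0^1\alpha_K^{1/4}\,\beta_K^{3/4}\,d\tau\,d\theta.
\end{equation}
Since $h_{K\oplus_eL}=h_K+h_L$, the boundary of $K\oplus_eL$ is also smooth away from two points, and (\ref{e:formula}) applies to it. H\"older's inequality gives
$$(\alpha_K+\alpha_L)^{1/4}(\beta_K+\beta_L)^{3/4}\geq\alpha_K^{1/4}\beta_K^{3/4}+\alpha_L^{1/4}\beta_L^{3/4},$$
which proves (\ref{e:slice}) for ovaloids.

In general, choose ovaloids $K_j\to K$ and $L_j\to L$ whose affine surface areas converge to $\Omega(K)$ and $\Omega(L)$. We claim that $K_j\oplus_eL_j\to K\oplus_eL$. Every limit of points of $K_j\oplus_eL_j$ lies in $K\oplus_eL$. Conversely, the sums $x+y$ of interior points of equal relative height are dense in $K\oplus_eL$. For such a pair and large $j$, we have $x\in K_j$, and there are $y_j\in L_j$ with $y_j\to y$ and $\tau_{L_j}(y_j)=\tau_{K_j}(x)$. This proves the claim, and upper semicontinuity yields (\ref{e:slice}).
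\end{proof}

The dimension enters through the fact that the exponents in (\ref{e:formula}) add up to one. For planar slices in $\R^n$, the corresponding integrand has degree $(2n-2)/(n+1)$.

\begin{proposition}\label{prop:BM}
Let $K,L\in\K$ have positive affine surface area. Then
\begin{equation}\label{e:BM}
\Omega^*(K+L)^{2/3}\geq\Omega(K)^{2/3}+\Omega(L)^{2/3},
\end{equation}
and equality implies that $K$ and $L$ are homothetic.
\end{proposition}

\begin{proof}
For every $e$, Lemma \ref{lem:slice} and H\"older's inequality give
\begin{align*}
\Omega^*(K+L)^{2/3}&\geq\Omega(K\oplus_eL)^{2/3}\\
&\geq\big(w_K(e)+w_L(e)\big)^{1/3}\Big(\frac{\Omega(K)}{\sqrt{w_K(e)}}+\frac{\Omega(L)}{\sqrt{w_L(e)}}\Big)^{2/3}\\
&\geq\Omega(K)^{2/3}+\Omega(L)^{2/3}.
\end{align*}
Suppose that equality holds in (\ref{e:BM}). Then each $K\oplus_eL$ is a maximizer of $K+L$. By the equality condition in H\"older's inequality,
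\begin{equation}\label{e:widths}
w_L=\lambda w_K\ \text{ on }\Sp,\qquad\text{where }\lambda=\big(\Omega(L)/\Omega(K)\big)^{2/3}.
\end{equation}

This shows that any two maximizers $M_1,M_2$ of a body $C$ have the same width function. Indeed, $M_1+M_2\subseteq2C$, so the pair $M_1,M_2$ gives equality in (\ref{e:BM}), and (\ref{e:widths}) applies to it with $\lambda=1$.

We now use this for the maximizers $K\oplus_eL$ and $K\oplus_{e'}L$ of $K+L$. In every direction $e'$, the width of $K\oplus_eL$ equals $w_K(e')+w_L(e')$, which is the width of $K+L$. Since $K\oplus_eL\subseteq K+L$, we obtain
$$K\oplus_eL=K+L\qquad\text{for every }e\in\Sp.$$
Choose a direction in which $K$ and $L$ have unique support points $x$ and $y$. The point $x+y$ can be written in only one way as the sum of a point of $K$ and a point of $L$. Hence $\tau_K(x)=\tau_L(y)$ for every $e$. By (\ref{e:widths}), this reads
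$$s_L(-e)-\lambda s_K(-e)=\langle y-\lambda x,-e\rangle.$$
Thus $L=\lambda K+y-\lambda x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Apply Proposition \ref{prop:BM} to maximizers of $K$ and $L$, whose sum lies in $K+L$. Homothetic bodies give equality because $\Omega^*$ is translation invariant and homogeneous of degree $3/2$.
\end{proof}

We shall need the following counterpart of B\'ar\'any's planar uniqueness theorem.

\begin{corollary}\label{cor:unique}
Every $K\in\K$ has exactly one maximizer $K^*$. If $K\in\Ks$, then $K^*\in\Ks$.
\end{corollary}

\begin{proof}
Two maximizers give equality in (\ref{e:BM}) and have the same affine surface area, so they have the form $M$ and $M+y$. Suppose that $y\neq0$, and take $e=y/|y|$. The affine map $x\mapsto x+\tau_M(x)y$ sends $M$ into $K$ and has determinant $1+|y|/w_M(e)>1$. By (\ref{e:facts}), $M$ is then not a maximizer. The second assertion follows from uniqueness.
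\end{proof}

\begin{remark}\label{rem:false}
One cannot replace $\Omega^*$ by $\Omega$ in (\ref{e:BM}). Let $K$ be the convex hull of the origin and a cap of $\Sp$ of angular radius $\pi/6$. The bodies $K$ and $K-K$ are bodies of revolution. For $K$ we have $\rr[s]=I$ on the cap, and for $K-K$ we have $\rr[s]=I$ on the cap and on its reflection in the origin. At almost every other normal the meridian radius of curvature vanishes. Hence $\Omega(K-K)=2\Omega(K)<2^{3/2}\Omega(K)$.
\end{remark}

\section{Affine area measures and the Minkowski problem}

In this section we prove those parts of Theorems \ref{thm:Mink} and \ref{thm:problem} that do not concern ovaloids. Testing (\ref{e:measure}) with translates and dilates of $M$ shows that every affine area measure of $M$ satisfies
\begin{equation}\label{e:Euler}
\int z\,d\mu=0,\qquad\int s_M\,d\mu=\Omega(M).
\end{equation}

\begin{lemma}\label{lem:derivative}
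Let $M,L\in\K$, $e\in\Sp$, $a=w_L(e)/w_M(e)$ and $K_t=M\oplus_etL$. Suppose that a finite measure $\mu\geq0$ satisfies
\begin{equation}\label{e:along}
\Omega(K_t)\leq\Omega(M)+\frac32\int(s_{K_t}-s_M)\,d\mu+o(t)\qquad\text{as }t\downarrow0.
\end{equation}
Then
\begin{equation}\label{e:liminf}
\liminf_{t\downarrow0}\int\frac{s_{K_t}-s_M}{t}\,d\mu\geq\frac a3\,\Omega(M)+\frac2{3\sqrt a}\,\Omega(L)\geq\Omega(M)^{1/3}\Omega(L)^{2/3}.
\end{equation}
In particular, (\ref{e:Bonnesen}) and (\ref{e:Mink}) hold.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:slice},
\begin{equation}\label{e:lower}
\Omega(M\oplus_etL)\geq\sqrt{1+ta}\,\Big(\Omega(M)+\frac t{\sqrt a}\,\Omega(L)\Big).
\end{equation}
Comparing the terms of order $t$ with (\ref{e:along}) gives the first inequality in (\ref{e:liminf}). The second is the arithmetic--geometric mean inequality. The last assertion follows from $s_{K_t}\leq s_M+ts_L$.
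\end{proof}

\begin{proposition}\label{prop:Mink}
A finite measure $\mu\geq0$ is an affine area measure of $M$ if and only if $\int s_M\,d\mu=\Omega(M)>0$ and (\ref{e:Mink}) holds for all $L\in\K$. In this case $M$ is maximal, (\ref{e:Bonnesen}) holds, and equality in (\ref{e:Mink}) occurs exactly when $L$ is homothetic to $M$.
\end{proposition}

\begin{proof}
Let $\mu$ be an affine area measure of $M$. Since $\|s_{K_t}-s_M\|_\infty=O(t)$, Lemma \ref{lem:derivative} gives (\ref{e:Bonnesen}) and (\ref{e:Mink}). Taking for $L$ a ball in (\ref{e:Bonnesen}) shows that $\mu\neq0$. By (\ref{e:Euler}), the integral $\int s_L\,d\mu$ is translation invariant, and hence it is positive for all $L\in\K$. In particular $\Omega(M)>0$.

Conversely, (\ref{e:Mink}) can be written as $\Omega(L)\leq\Omega(M)^{-1/2}(\int s_L\,d\mu)^{3/2}$. Expanding the right-hand side at $L=M$ gives (\ref{e:measure}).

Applying (\ref{e:Mink}) to $L^*\subseteq L$, we obtain
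\begin{equation}\label{e:star}
\int s_L\,d\mu\geq\Omega(M)^{1/3}\,\Omega^*(L)^{2/3}.
\end{equation}
The choice $L=M$ shows that $M$ is maximal. If $L$ gives equality in (\ref{e:Mink}), then $\Omega(L)>0$, and (\ref{e:star}) for the body $M+L$ reads
$$\Omega^*(M+L)^{2/3}\leq\Omega(M)^{2/3}+\Omega(L)^{2/3}.$$
By Proposition \ref{prop:BM}, $L$ is homothetic to $M$. The converse follows from (\ref{e:Euler}).
\end{proof}

\begin{lemma}\label{lem:contact}
Let $\varphi$ be positive and continuous on $\Sp$, and let $M=[\varphi]^*$. Then $M$ has an affine area measure that is concentrated on $\{s_M=\varphi\}$. In particular, every maximal body has an affine area measure.
\end{lemma}

\begin{proof}
Consider $F(\psi)=\Omega^*([\psi])^{2/3}$ on the open cone of positive functions in $C(\Sp)$. This functional is positive, monotone and homogeneous of degree one, and hence continuous. It is concave by Theorem \ref{thm:BM}, because $[\psi_1]+[\psi_2]\subseteq[\psi_1+\psi_2]$.

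By the theorems of Hahn--Banach and Riesz, there is a signed measure $\nu$ such that $F(\psi)\leq\int\psi\,d\nu$ for all $\psi>0$, with equality at $\varphi$. Since $F>0$, we have $\nu\geq0$. Adding a small linear function to $\varphi$ does not change $F$, so $\int z\,d\nu=0$. Translating $L$ if necessary, we get $\Omega(L)^{2/3}\leq\int s_L\,d\nu$ for all $L\in\K$. In particular,
$$\Omega(M)^{2/3}\leq\int s_M\,d\nu\leq\int\varphi\,d\nu=\Omega(M)^{2/3}.$$
Thus $s_M=\varphi$ holds $\nu$-almost everywhere. By Proposition \ref{prop:Mink}, $\Omega(M)^{1/3}\nu$ is an affine area measure of $M$. For a maximal body, place the origin in its interior and let $\varphi$ be its support function.
\end{proof}

\begin{proof}[Proof of the first two assertions of Theorem \ref{thm:problem}]
Suppose that $\mu$ is an affine area measure of both $M$ and $N$. Then
$$\Omega(N)=\int s_N\,d\mu\geq\Omega(M)^{1/3}\Omega(N)^{2/3},$$
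and the same holds with $M$ and $N$ interchanged. Hence $\Omega(M)=\Omega(N)$, and equality holds in (\ref{e:Mink}). Therefore $N$ is a translate of $M$.

An affine area measure has barycenter zero by (\ref{e:Euler}). If it were concentrated on $e^\perp$, then stretching $L$ in direction $e$ would leave $\int s_L\,d\mu$ unchanged and make $\Omega(L)$ arbitrarily large, contrary to (\ref{e:Mink}).

Now let $\mu$ satisfy the two conditions. Since $L$ contains a segment of length $\diam L$, we have $\int s_L\,d\mu\geq c\diam L$ for some $c>0$. Hence $\int s_L\,d\mu$ attains its minimum on $\{L\in\K:\Omega(L)\geq1\}$. A suitable dilate $M$ of a minimizer satisfies $\int s_M\,d\mu=\Omega(M)$. By homogeneity, (\ref{e:Mink}) holds for all $L$, and Proposition \ref{prop:Mink} applies.
\end{proof}

\section{Ovaloids and affine mean curvature}

Let $M$ be an ovaloid with support function $s$, and put $v=\kappa^{1/4}=(\det\rr[s])^{-1/4}$. The boundary point with outer normal $z$ is $x_M(z)=sz+\nabla s$, and the outer affine normal there is $vz+\nabla v$. The affine shape operator is therefore $\rr[s]^{-1}\rr[v]$, and $H$ is half its trace. Let $D(A,B)=\frac12\tr(\cof(A)B)$ be the mixed discriminant of symmetric $2\times2$ matrices. Then
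$$\frac H\kappa=D(\rr[s],\rr[v])=:\mathcal H(s).$$
Recall that $\cof\rr[\varphi]$ is divergence free, and that $\int\varphi_1D(\rr[\varphi_2],\rr[\varphi_3])\,dz$ is symmetric in its three smooth arguments. It follows that
\begin{equation}\label{e:variation}
\frac d{d\varepsilon}\Big|_{0}\Omega(s+\varepsilon\psi)=\frac32\int\psi\,\mathcal H(s)\,dz,\qquad\int s\,\mathcal H(s)\,dz=\Omega(M),
\end{equation}
and that $\mathcal H(s)$ is orthogonal to linear functions. By Blaschke's rolling theorem, there is $c>0$ such that
\begin{equation}\label{e:rolling}
\langle x_M(z)-x,z\rangle\geq c\,|x-x_M(z)|^2\qquad(x\in M,\ z\in\Sp).
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:Mink}]
Smooth variations of $s$ can be made with either sign. So, by (\ref{e:variation}), the only possible affine area measure of $M$ is $\mu=\mathcal H(s)\,dz$, and the condition $H\geq0$ is necessary.

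Assume that $H\geq0$. By Lemma \ref{lem:derivative} and Proposition \ref{prop:Mink}, it suffices to verify (\ref{e:along}). Let $K$ be an ovaloid and $\psi=s_K-s$. By the concavity of $f\mapsto f^{3/4}$,
\begin{align*}
\Omega(K)-\Omega(M)&\leq\frac34\int v\,\big(\det\rr[s+\psi]-\det\rr[s]\big)\,dz\\
&=\frac32\int\psi\,d\mu+\frac34\int\psi\,D(\rr[v],\rr[\psi])\,dz.
\end{align*}
After an integration by parts, the last term is at most $C\int(\psi^2+|\nabla\psi|^2)\,dz$, where $C$ depends only on $M$. Thus
\begin{equation}\label{e:remainder}
\Omega(K)\leq\Omega(M)+\frac32\int(s_K-s)\,d\mu+C\int|x_K-x_M|^2\,dz.
\end{equation}
For arbitrary $K\in\K$, the support point $x_K(z)$ is unique for almost every $z$, and at such $z$ it depends continuously on $K$. Hence (\ref{e:remainder}) extends to all $K\in\K$ by approximation.

Let $x+ty$, with $\tau_M(x)=\tau_L(y)$, be a support point of $K_t=M\oplus_etL$ in direction $z$. Among the points of $L$ at relative height $\tau_M(x_M(z))$, let $y_0$ be the one nearest to $y$. The slices of $L$ depend continuously on $\tau\in[0,1]$. So $|y-y_0|\leq\omega(|x-x_M(z)|)$ for a bounded increasing function $\omega$ with $\omega(0+)=0$, independent of $z$ and $t$. Since $x_M(z)+ty_0\in K_t$, inequality (\ref{e:rolling}) gives
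$$c\,|x-x_M(z)|^2\leq t\,\langle y-y_0,z\rangle\leq t\,\omega(|x-x_M(z)|).$$
The left-hand side is therefore $O(t)$, and then $o(t)$, uniformly in $z$. Hence $|x_{K_t}-x_M|^2=o(t)$, and (\ref{e:remainder}) yields (\ref{e:along}).
\end{proof}

We prove regularity by the continuity method. Slice sums also supply the infinitesimal rigidity that is needed for openness.

\begin{lemma}\label{lem:kernel}
Let $M$ be an ovaloid with $H>0$. If $\psi$ is smooth and $\mathcal H'(s)\psi=0$, then $\psi$ is linear.
\end{lemma}

\begin{proof}
Let $\mu=\mathcal H(s)\,dz$. For small $\varepsilon$, let $L=L_\varepsilon$ be the ovaloid with support function $s+\varepsilon\psi$, and put $g(\varepsilon)=\Omega(L_\varepsilon)$. The first identity in (\ref{e:variation}) gives $g'(0)=\frac32\int\psi\,d\mu$ and $g''(0)=0$. The second gives $g'(0)=\int\psi\,d\mu$. Hence $\int\psi\,d\mu=0$, and
\begin{equation}\label{e:deficit}
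\int s_L\,d\mu-\Omega(M)^{1/3}\Omega(L)^{2/3}=o(\varepsilon^2).
\end{equation}
Fix $e$, and set $\delta_\varepsilon(z)=\tau_L(x_L(z))-\tau_M(x_M(z))$. Let $x\in M$ and $y\in L$ have equal relative heights, and let $0<t\leq1$. Inequality (\ref{e:rolling}), applied to $M$ and to $L$, gives
$$s(z)+ts_L(z)-\langle x+ty,z\rangle\geq ct\,\big(|x-x_M(z)|^2+|y-x_L(z)|^2\big)\geq c't\,\delta_\varepsilon(z)^2,$$
where $c'>0$ does not depend on $\varepsilon$. Thus $s_{K_t}\leq s+t(s_L-c'\delta_\varepsilon^2)$. By (\ref{e:liminf}) and (\ref{e:deficit}), we get $\int\delta_\varepsilon^2\,d\mu=o(\varepsilon^2)$. Therefore $\partial_\varepsilon\delta_\varepsilon$ vanishes identically at $\varepsilon=0$, that is,
$$\langle\psi(z)z+\nabla\psi(z),e\rangle+\psi(-e)=\tau_M(x_M(z))\,\big(\psi(e)+\psi(-e)\big).$$
Differentiating in $z$ gives $\rr[\psi]\,e^T=k(e)\,\rr[s]\,e^T$, where $e^T$ is the projection of $e$ onto $z^\perp$ and $k(e)=(\psi(e)+\psi(-e))/w_M(e)$.

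Since $e$ is arbitrary, $\rr[s]^{-1}\rr[\psi]$ is a multiple of the identity at each $z$, and the factor equals $k(e)$ for all $e\neq\pm z$. The factor is thus a constant $k$, and $\psi-ks$ is linear. Finally, $\int\psi\,d\mu=0$ forces $k=0$.
\end{proof}

The curvature bounds below use Tso's test function \cite{Tso} and an argument like the determinant estimates of Trudinger and Wang \cite{TW1}.

\begin{lemma}\label{lem:apriori}
Let $M$ be an ovaloid with $\Lambda^{-1}\leq\mathcal H(s)\leq\Lambda$. Then its diameter $d$, its inradius $r$ and the function $v$ lie between positive constants that depend only on $\Lambda$.
\end{lemma}

\begin{proof}
Place the origin at the center of a largest inscribed ball. Write $\rr=\rr[s]$ and $x=x_M$. Differentiating $\Omega((I+\varepsilon\,e\otimes e)M)=\sqrt{1+\varepsilon}\,\Omega(M)$ gives
$$\tfrac13\Omega(M)=\int\langle x,e\rangle\langle z,e\rangle\,\mathcal H(s)\,dz\leq4\pi\Lambda\,w_M(e).$$
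By (\ref{e:variation}) we also have $\pi d/\Lambda\leq\Omega(M)\leq4\pi\Lambda d$. So all widths are comparable to $d$, and therefore $r\geq cd$.

Let $q$ be the maximum of $v/(s-r/2)$. At a point where it is attained, we have $\rr[v]\leq q(\rr-\frac r2I)$. Hence
$$0<2H\leq q\big(2-\tfrac r2\tr\rr^{-1}\big)\leq q\,(2-rv^2)$$
at that point. It follows that $q\leq(2/r)^{3/2}$, and so $v\leq Cd^{-1/2}$ everywhere. Consequently $\Omega(M)=\int v^{-3}\,dz\geq cd^{3/2}$, while $\Omega(M)\leq Cd^{3/2}$ by (\ref{e:facts}). Since $\Omega(M)$ is also comparable to $d$, we conclude that $c\leq r\leq d\leq C$ and $v\leq C$.

It remains to bound $v$ from below. Put $\rho=|x|^2/2$. By the Codazzi equations,
$$\nabla\rho=\rr\nabla s,\qquad\nabla^2\rho=\nabla_{\nabla s}\rr+\rr^2-s\,\rr.$$
Let $\eta=1/(8d^2)$. At a minimum point of $\log v-\eta\rho$, we have $\nabla\log\det\rr=-4\eta\,\rr\nabla s$, and so
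$$\tr(\rr^{-1}\nabla^2\log v)\geq\eta\big(\tr\rr-2s-4\eta\,\rr(\nabla s,\nabla s)\big)\geq\eta\big(\tfrac12\tr\rr-2d\big).$$
The left-hand side is at most $2H/v=2\mathcal H(s)v^3\leq C$. Hence $\tr\rr\leq C$ and $v\geq c$ at this point. Since $0\leq\eta\rho\leq1$, the lower bound holds everywhere.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:problem}]
Let $\mu=f\,dz$ with $f$ smooth and positive, and put $f_t=1-t+tf$. Let $J$ be the set of $t\in[0,1]$ for which some ovaloid solves $\mathcal H(s)=f_t$. The unit ball shows that $0\in J$. By the uniqueness already proved, it is enough to show that $1\in J$.

Fix $0<\gamma<1$, and regard $\mathcal H$ as a map from an open subset of $C^{4,\gamma}$ to $C^\gamma$. Its derivative at a solution is
$$\mathcal H'(s)\psi=-\tfrac12D\big(\rr[s],\rr\big[v^5D(\rr[s],\rr[\psi])\big]\big)+D(\rr[\psi],\rr[v]).$$
This is a composition of two scalar elliptic operators of second order, plus a term of lower order, so it is Fredholm of index zero. Its range is orthogonal to the linear functions, and by Lemma \ref{lem:kernel} its kernel consists exactly of them. It is therefore an isomorphism between the subspaces orthogonal to linear functions. By the inverse function theorem and elliptic regularity, $J$ is open.

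To see that $J$ is closed, normalize each solution by a translation as in Lemma \ref{lem:apriori}, and extend $s$ and $v$ to $\R^3$ homogeneously of degree one. In any orthonormal coordinates, the functions $S(y)=s(y,1)$ and $U(y)=v(y,1)$ satisfy
$$\det D^2S=U^{-4},\qquad\tr\big(\cof(D^2S)\,D^2U\big)=2(1+|y|^2)^{-2}f_t.$$
On a fixed disc, Lemma \ref{lem:apriori} bounds $S$ and keeps $U$ and $\det D^2S$ between positive constants. We use three known interior estimates; see \cite{TW2,Le} for expositions.
\begin{enumerate}
\item A bounded convex function of two variables with $\det D^2S\geq c>0$ has a modulus of strict convexity that depends only on these bounds (Aleksandrov, Heinz).
\item If also $\det D^2S\leq C$, then bounded solutions of the linearized Monge--Amp\`ere equation with bounded right-hand side satisfy a H\"older estimate (Caffarelli and Guti\'errez \cite{CG}; see \cite{Le} for the inhomogeneous form).
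\item If, in addition, $\det D^2S$ is H\"older continuous, then $D^2S$ satisfies a H\"older estimate (Caffarelli \cite{Caf}).
\end{enumerate}
Thus $U$, and then $D^2S$, are bounded in a H\"older norm. Both equations are now uniformly elliptic, and Schauder theory bounds all derivatives of $s$ uniformly for $t\in J$. Hence $J$ is closed, and $J=[0,1]$.
\end{proof}

\section{Centrally symmetric bodies}

For symmetric bodies, the number $a$ in (\ref{e:Bonnesen}) equals $s_L(e)/s_M(e)$. As in \cite{Ga,BLYZ}, this allows us to integrate the Bonnesen inequality with respect to the direction $e$.

\begin{proof}[Proof of Theorem \ref{thm:Lp}(1)]
Let $\sigma=s_M\mu/\Omega(M)$, which is a probability measure. Inequality (\ref{e:LpM}) states that the $p$-th power mean of $s_L/s_M$ with respect to $\sigma$ is at least $(\Omega(L)/\Omega(M))^{2/3}$. Power means increase with $p$, so it suffices to treat $p=1/2$. By homogeneity, we must show that $M$ is the only minimizer of
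$$\Phi(L)=\int(s_L/s_M)^{1/2}\,d\sigma\qquad\text{on }\{L\in\Ks:\ \Omega(L)\geq\Omega(M)\}.$$
Since $\sigma$ is not concentrated on a great circle, $\Phi(L)\geq c\,(\diam L)^{1/2}$. Hence minimizers exist. Let $N$ be one of them; by scaling, $\Omega(N)=\Omega(M)$. Put
$$y=(s_N/s_M)^{1/2},\qquad m_k=\int y^k\,d\sigma.$$
Inequality (\ref{e:Bonnesen}) with $L=N$ reads
\begin{equation}\label{e:G1}
3m_2\geq y(e)^2+\frac2{y(e)}\qquad\text{for all }e\in\Sp.
\end{equation}

Next we use the minimality of $N$. By homogeneity, every $L\in\Ks$ satisfies $\Phi(L)^3\geq m_1^3\,\Omega(L)/\Omega(M)$. Apply this to $L=N\oplus_etM$, which is symmetric and lies in $N+tM$. By (\ref{e:lower}), with $a=y(e)^{-2}$,
$$\Big(\frac1{m_1}\int\sqrt{y^2+t}\,d\sigma\Big)^3\geq\sqrt{1+t\,y(e)^{-2}}\,\big(1+t\,y(e)\big).$$
Both sides equal $1$ at $t=0$. Comparing their derivatives gives
\begin{equation}\label{e:G2}
\frac{3m_{-1}}{m_1}\geq\frac1{y(e)^2}+2y(e)\qquad\text{for all }e\in\Sp.
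\end{equation}

Integrating (\ref{e:G1}) against $\sigma$ yields $m_2\geq m_{-1}$. Integrating (\ref{e:G2}) against $y\sigma$ yields $m_{-1}\geq m_2$. Hence $m_2=m_{-1}$, and both (\ref{e:G1}) and (\ref{e:G2}) are equalities on the support of $\sigma$.

Suppose that $y$ takes two distinct values $y_1,y_2$ on this support. The two equalities give
$$y_1y_2(y_1+y_2)=2,\qquad y_1+y_2=2y_1^2y_2^2.$$
Then $y_1y_2=1$ and $y_1+y_2=2$, so $y_1=y_2$, a contradiction. Thus $y$ is constant on the support of $\sigma$, and the constant is $1$ because $m_2=m_{-1}$. Now (\ref{e:G1}) says that $y^2+2/y\leq3$ on the whole sphere. This forces $y\equiv1$, that is, $N=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}(2)]
Let $\varphi=((1-\lambda)s_K^p+\lambda s_L^p)^{1/p}$ and $M=[\varphi]^*$. The bodies $M$, $K^*$ and $L^*$ are symmetric by Corollary \ref{cor:unique}. Let $\mu$ be the measure from Lemma \ref{lem:contact}. Applying (\ref{e:LpM}) to $K^*\subseteq K$ and $L^*\subseteq L$, we obtain
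\begin{align*}
\Omega(M)&=\int\varphi^p\,s_M^{1-p}\,d\mu\\
&\geq\Omega(M)^{1-2p/3}\Big((1-\lambda)\Omega^*(K)^{2p/3}+\lambda\,\Omega^*(L)^{2p/3}\Big).
\end{align*}
This is the asserted inequality. If equality holds, then $K^*$ and $L^*$ are dilates of $M$. Conversely, if $K$ and $L$ are dilates, then equality holds by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}(3)]
Let $M$ and $N$ be two solutions. By (\ref{e:Euler}) and (\ref{e:LpM}),
$$\Omega(N)=\int s_N^p\,d\nu\geq\Omega(M)^{1-2p/3}\,\Omega(N)^{2p/3},$$
and the same holds with $M$ and $N$ interchanged. Since $p\neq3/2$, it follows that $\Omega(M)=\Omega(N)$ and that equality holds in (\ref{e:LpM}). Hence $M=N$.

For existence, let $N$ minimize $(\int s_L^p\,d\nu)^{1/p}$ on $\{L\in\Ks:\Omega(L)\geq1\}$, and let $b>0$ be the minimum. Such an $N$ exists as in part (1), and $\Omega(N)=1$. For $L\in\Ks$ and $t>0$, the body $(N+tL)^*$ is symmetric. Homogeneity and Theorem \ref{thm:BM} therefore give
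$$\Big(\int(s_N+ts_L)^p\,d\nu\Big)^{1/p}\geq b\,\Omega^*(N+tL)^{2/3}\geq b\,\big(1+t\,\Omega^*(L)^{2/3}\big).$$
Differentiating at $t=0$, we see that the even measure $\mu=b^{-p}s_N^{p-1}\nu$ satisfies
$$\int s_N\,d\mu=1,\qquad\int s_L\,d\mu\geq\Omega^*(L)^{2/3}\quad(L\in\Ks).$$
The last inequality extends to all $L\in\K$. Indeed, replacing $L$ by $(L-L)/2$ does not change the integral, and by Theorem \ref{thm:BM} it does not decrease $\Omega^*$.

By Proposition \ref{prop:Mink}, $\mu$ is an affine area measure of $N$. Hence $\sqrt\ell\,\mu$ is an affine area measure of $\ell N$ for every $\ell>0$. Choosing $\ell$ so that $\ell^{3/2-p}=b^p$, we obtain the required body $M=\ell N$.
\end{proof}

\end{document}
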